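\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd,hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Diff}{\mathrm{Diff}_0(\mathcal{M})}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Th}{T(\widetilde{\gamma}^n)}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
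\newtheorem{example}[thm]{Example}

\title{Optimal approximation of integral cycles within one isotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be an integral homology class of dimension at least 3 and codimension at least 2 in a closed oriented manifold. We construct a single representative $\Sigma$ of $\tau$ whose images under ambient isotopies approximate every integral cycle in $\tau$, in flat norm and in mass, for every Riemannian metric. The singular set of $\Sigma$ has the least dimension that the class allows; in particular it has codimension at least 5, and it is empty when $\tau$ contains a smooth submanifold. In codimension at least 3, a closed connected submanifold has this approximation property exactly when it carries the fundamental group of the ambient space. Neither restriction on the dimensions of $\tau$ can be removed.
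\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and historical background}

The integral currents of Federer and Fleming \cite{FF} contain a cycle of least area in every homology class of a closed Riemannian manifold. They may be very singular, and one would like to know how far they are from embedded submanifolds.

Almgren, Browder, Caldini and De Lellis \cite[Theorem 1.1]{ABCD} proved that an $m$-dimensional integral cycle $T$ can be approximated, in flat norm and in mass, by cycles which are smooth submanifolds outside the $(m-5)$-skeleton of some triangulation. They also showed that no singularities are needed if the class $\tau$ of $T$ contains a smooth submanifold. Analogous theorems were later obtained modulo 2 by Caldini \cite{Caldini} and modulo $k$ by Caldini and Skorobogatova \cite{CS}. Lin, Shoshan and Wang \cite{LSW} treated a related problem for immersed submanifolds with prescribed boundary.

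In these results the approximating submanifold is built anew for each cycle and each error $\varepsilon$, with no control on its diffeomorphism type. Moreover, the bound $m-5$ is known to be sharp for some classes, but need not be sharp for a given one. Two questions remain.

\begin{question}
\emph{Can the approximating submanifolds be kept in one isotopy class, independent of $\varepsilon$, or even of $T$?}
\end{question}

\begin{question}
\emph{For a given class $\tau$, how small can their singular sets be?}
\end{question}

Let $\M$ have dimension $m+n$ and let $x\in\HH^n(\M,\Z)$ be the Poincar\'e dual of $\tau$. Say that $x$ is \emph{realizable in dimension $d$} if its restriction to the $d$-skeleton $\K^d$ of a triangulation is the pull-back of the Thom class under a map to $\Th$, the Thom space of the universal oriented $n$-plane bundle. By cellular approximation, this does not depend on the triangulation. Set
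\[
s(\tau):=\min\{s\geq -1 : x \text{ is realizable in dimension } m+n-s-1\},
\]
and $\K^{-1}:=\emptyset$. Our main result answers both questions.

\begin{thm}[Approximation within one isotopy class]\label{t:main}
Let $\M$ be a connected closed oriented smooth manifold of dimension $m+n$, with $m\geq3$ and $n\geq2$, and let $\tau\in\HH_m(\M,\Z)$. There are a smooth triangulation $\K$ of $\M$ and an oriented $m$-dimensional smooth submanifold $\Sigma$ of $\M\setminus\K^{s(\tau)}$, relatively closed and of finite volume, such that the following holds. For every Riemannian metric on $\M$, every integral cycle $T$ in $\tau$ and every $\varepsilon>0$, there is a diffeomorphism $\Phi$ of $\M$, isotopic to the identity, with
\begin{enumerate}
\item $\Haus^m(\Phi(\Sigma))\leq\Mass(T)+\varepsilon$;
\item $\cur{\Phi(\Sigma)}-T=\partial S$ for an integral current $S$ in $\M$ with $\Mass(S)<\varepsilon$.
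\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item $s(\tau)\leq\max\{m-5,-1\}$, and $s(\tau)=-1$ if and only if $\tau$ is represented by a closed smooth submanifold;
\item if $s(\tau)\geq0$, no cycle in $\tau$ is a smooth submanifold of multiplicity one outside a compact $\Haus^{s(\tau)}$-null set.
\end{enumerate}
\end{thm}

\begin{remark}
For $m\geq3$ and $n\geq2$, Theorem \ref{t:main} contains \cite[Theorem 1.1]{ABCD}: use the triangulation $\Phi(\K)$. This range includes every case in which singularities are unavoidable. It cannot be enlarged, since Theorem \ref{t:main} is false for $m\leq2$ and for $n=1$, see Theorem \ref{t:range}. Example \ref{ex:lens} gives a class with $s(\tau)=2$ and $m-5=6$.
\end{remark}

Besides \cite{ABCD}, the closest earlier work is that of White \cite{White83,White84}. He showed that, for $m\geq3$, minimizing area in a \emph{homotopy} class of maps reduces to a homological problem in a covering space. The maps in his theorem may be degenerate and may have self-intersections. Our results show when the same flexibility is available for embeddings in one \emph{isotopy} class. This is not always so, see Theorem \ref{t:knot}.

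\subsection{Consequences and complements}

The following is in force unless we say otherwise.

\begin{assumption}\label{a:1}
$\M$ is a connected closed oriented Riemannian manifold of dimension $N=m+n$, with $m\geq3$ and $n\geq2$. The group of diffeomorphisms smoothly isotopic to the identity is denoted by $\Diff$.
\end{assumption}

\begin{definition}\label{d:universal}
A \emph{singular submanifold} is an oriented smooth embedded $m$-dimensional submanifold $\Sigma\subset\M$, without boundary and of finite volume, such that the compact set $\Sing\Sigma:=\ol\Sigma\setminus\Sigma$ is $\Haus^{m-1}$-null. It defines an integral cycle $\cur\Sigma$. We say that $\Sigma$
\begin{itemize}
\item is \emph{closed} if $\Sing\Sigma=\emptyset$;
\item is \emph{universal} if, for every metric, every integral cycle $T$ homologous to $\cur\Sigma$ and every $\varepsilon>0$, some $\Phi\in\Diff$ satisfies (1) and (2) of Theorem \ref{t:main};
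\item has \emph{simple complement} if either $n\geq3$, or $n=2$, $\Sigma$ is closed, and the kernel of $\pi_1(\M\setminus\Sigma)\to\pi_1(\M)$ is the cyclic group generated by a meridian.
\end{itemize}
\end{definition}

Universal representatives are easy to recognize.

\begin{thm}[Criterion for universality]\label{t:criterion}
A connected singular submanifold $\Sigma$ with simple complement is universal if $\pi_1(\Sigma)\to\pi_1(\M)$ is onto. Conversely, this homomorphism is onto for every closed connected universal $\Sigma$.
\end{thm}

For instance, in a simply connected manifold every $m$-dimensional integral boundary is a limit, in flat norm and in mass, of unknotted spheres. For $2\leq l<k$, every integral cycle homologous to $\mathbb{CP}^l\subset\mathbb{CP}^k$ is such a limit of isotopic copies of $\mathbb{CP}^l$.

Without any hypothesis on $\pi_1(\Sigma)$ we can still compute the least area in the isotopy class.

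\begin{thm}[No Lavrentiev gap in isotopy classes]\label{t:gap}
Let $\Sigma$ be closed and connected, with simple complement. Let $\wh\M$ be the Riemannian covering of $\M$ associated with the image of $\pi_1(\Sigma)$, and let $\wh\Sigma\subset\wh\M$ be the corresponding lift of $\Sigma$. Then the following three numbers are equal:
\begin{align*}
\Mass_{\rm iso}&:=\inf\{\Haus^m(\Phi(\Sigma)):\Phi\in\Diff\},\\
\Mass_{\rm map}&:=\inf\{\mathrm{Area}(f): f:\Sigma\to\M \text{ Lipschitz, homotopic to the inclusion}\},\\
\Mass_{\rm cur}&:=\inf\{\Mass(\wh T):\wh T\text{ an integral cycle in $\wh\M$ homologous to }\cur{\wh\Sigma}\}.
\end{align*}
\end{thm}

The equality $\Mass_{\rm map}=\Mass_{\rm cur}$ is White's \cite{White84}; the new assertion concerns $\Mass_{\rm iso}$. Finally, the singularities of the approximations can be prescribed up to ambient diffeomorphism.

\begin{thm}[Prescribed singularities]\label{t:prescribed}
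Let $n\geq3$ and let $\Sigma_0$ be a singular submanifold with finitely many components. Then there is a universal singular submanifold which is homologous to $\Sigma_0$, has the same singular set, and coincides with $\Sigma_0$ near that set.
\end{thm}

\subsection{Overview of the proof}

We replace $T$ by a cellular cycle $P=\sum_Fb_F\cur F$ of a triangulation and isotope $\Sigma$ into a thin neighborhood of the $m$-skeleton. Across each $m$-cell $F$ we place a small $n$-dimensional disc. If $\Sigma$ meets this disc in $k_F$ points, a further isotopy makes the area of $\Sigma$ close to $\sum_Fk_F\Haus^m(F)$. The problem is thus to arrange that there are exactly $|b_F|$ intersection points, all with the sign of $b_F$. Pushing $\Sigma$ across $(m+1)$-cells corrects the algebraic intersection numbers, and Whitney moves then remove the pairs of opposite sign. Each step is an ambient isotopy, whereas the argument of \cite{ABCD} changes the submanifold by a cobordism.

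Several ingredients are borrowed. The compression towards a skeleton is a version of the deformation in \cite{FF}. Removing area near a lower-dimensional skeleton by diffeomorphisms comes from \cite[Lemma 3.3 and Proposition 4.3]{ABCD}. The Thom construction on the complement of a skeleton also comes from that paper (see \cite{CS} for a version on the open complement), and part (4) of Theorem \ref{t:main} is in the spirit of \cite[Remark 6.5]{ABCD}. The use of a covering and the cancellation of sheets over cells follow \cite{White84}. Passing from algebraic to geometric intersection numbers is the familiar step in the proof of the $h$-cobordism theorem \cite{Milnor}.

Section \ref{s:prelim} lists the known results we use. Section \ref{s:skeleta} constructs neighborhoods and maps attached to skeleta, and Section \ref{s:GMT} contains the estimates on currents. The approximation theorems are proved in Section \ref{s:proof}. Section \ref{s:optimal} contains the counterexamples and the converse part of Theorem \ref{t:criterion}.

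\section{Notation and preliminary results}\label{s:prelim}

We write $D^k_r$ for the closed ball of radius $r$ about $0\in\R^k$, and $B_r(A)$ for the open $r$-neighborhood of a set $A$.

\subsection{Integral currents}

We follow \cite{Federer}. All currents have compact support, so that on any manifold integral currents compute singular homology. For integral cycles $R,R'$ put
\[
\dd(R,R'):=\inf\{\Mass(S): S \text{ integral},\ \partial S=R-R'\}.
\]
If $\Sigma$ is a singular submanifold, then $\partial\cur\Sigma$ is a flat chain supported in an $\Haus^{m-1}$-null set, and so it vanishes \cite[4.1.20]{Federer}. We use two more facts.

\begin{itemize}
\item[(C1)] Let $R$ be an integral cycle. If smooth maps $f_j$ converge to a smooth map $f$ uniformly on $\spt R$, with uniformly bounded differentials there, then $\dd((f_j)_\sharp R,f_\sharp R)\to0$. This is the homotopy formula \cite[4.1.9]{Federer}.
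\item[(C2)] For an integral cycle $R$ in Euclidean space and $\eta>0$, there are an integral polyhedral cycle $Q$ and an integral current $S$ with $Q-R=\partial S$, $\Mass(Q)\leq\Mass(R)+\eta$, $\Mass(S)\leq\eta$ and $\spt S\subset B_\eta(\spt R)$. This follows from \cite[4.2.19]{Federer} and the homotopy formula.
\end{itemize}

\subsection{Differential topology}\label{s:difftop}

Besides transversality, \emph{general position} refers to the following fact. If $A\subset\M$ is compact and $\Haus^{N-k}(A)=0$, a map of a finite $k$-complex to $\M$ can be moved off $A$ by an arbitrarily small homotopy, fixed on any subcomplex which already misses $A$. Indeed, in a chart, the translations that make a smooth $k$-simplex meet $A$ form a Lipschitz image of $A\times[0,1]^k$, which is Lebesgue null. In particular, arcs can be moved off the closure of a singular submanifold, and so can $2$-discs when $n\geq3$.

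Let $\gamma$ be an embedded arc with both ends on $\Sigma$, normal to $\Sigma$ there, and otherwise disjoint from $\ol\Sigma$. Thicken it to a thin embedded \emph{band} $D^m_1\times[0,1]$ meeting $\ol\Sigma$ exactly in $D^m_1\times\{0,1\}$. To \emph{attach a tube} along $\gamma$ is to replace these two discs by $\partial D^m_1\times[0,1]$ and round the corners. As $n\geq2$, the space of $m$-frames in $\R^{N-1}$ is connected. We can therefore choose the band so that the orientation of $\Sigma$ extends over the tube, and we always do so. The cycle then changes by the boundary of the band.

\begin{lem}[Finger move]\label{l:finger}
Let $B$ be a smoothly embedded oriented closed $(m+1)$-ball disjoint from $\ol\Sigma$. Let $\gamma$ be an arc as above which leaves $\partial B$ in the outward direction tangent to $B$, ends on $\Sigma$, and otherwise misses $\ol\Sigma\cup B$. The result of joining $\Sigma$ to $\partial B$ by a tube along $\gamma$ is the image of $\Sigma$ under an ambient isotopy supported near $\gamma\cup B$.
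\end{lem}

\begin{proof}
The union of $B$ and the band is an $(m+1)$-ball which meets $\ol\Sigma$ exactly in an $m$-disc of its boundary. Push this disc across the ball.
\end{proof}

\begin{lem}[Whitney move]\label{l:whitney}
Let $A^m,D^n\subset\M$ be transverse oriented submanifolds and let $q_0,q_1$ be intersection points of opposite signs. Let $\alpha\subset D$ and $\beta\subset A$ be embedded arcs joining them and containing no other intersection point. Suppose that $\alpha\cup\beta$ bounds an embedded disc $W$ with two corners, whose interior misses $\ol A\cup\ol D$, and which is not tangent to $D$ along $\alpha$ nor to $A$ along $\beta$. Then an ambient isotopy supported in any given neighborhood of $W$ takes $A$ to a submanifold meeting $D$ exactly in $(A\cap D)\setminus\{q_0,q_1\}$.
\end{lem}

This is the part of the proof of \cite[Theorem 6.6]{Milnor} which follows the construction of $W$. The hypotheses on fundamental groups in that theorem serve only to find $W$. The obstruction to framing $W$ lies in $\pi_1$ of the Stiefel manifold of $(n-1)$-frames in $\R^{m+n-2}$, which is trivial because $m\geq3$.

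\subsection{Semialgebraic sets}

A \emph{Nash} manifold or map is one that is both smooth and semialgebraic; see \cite{BCR}. A bounded semialgebraic set of dimension $k$ has finitely many components and finite $\Haus^k$ measure. We also need the following.

\begin{itemize}
\item[(N1)] $\M$ is diffeomorphic to a Nash submanifold of some $\R^L$ \cite{Nash}, and the nearest point projection onto it is a Nash map on a neighborhood. We fix this embedding, which is unrelated to the metric.
\item[(N2)] Given a compact semialgebraic set $A\subset\M$, there is a semialgebraic triangulation of $\M$ in which $A$ is a subcomplex and each open simplex is smoothly embedded \cite{Hironaka}. We call this a \emph{Nash triangulation}, and call its open simplices \emph{cells}.
\item[(N3)] A continuous semialgebraic function on a Nash submanifold of Euclidean space, compact or not, is a uniform limit of Nash functions. This is Efroymson's theorem; see \cite[\S8.8]{BCR} and \cite{Shiota}.
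\end{itemize}

\section{Skeleta, neighborhoods, and maps}\label{s:skeleta}

Throughout this section $\K$ is a Nash triangulation of $\M$.

\subsection{Suitable neighborhoods}\label{s:handles}

Let $X_j$ be the union of the closed simplices of the barycentric subdivision that miss $\K^j$. It is a semialgebraic complex of dimension $N-j-1$. Each point outside $\K^j\cup X_j$ lies on a unique segment from $\K^j$ to $X_j$ inside a simplex of the subdivision. Sliding along these segments gives a semialgebraic deformation retraction of $\M\setminus\K^j$ onto $X_j$.

For $j=m$, let $\lambda:\M\to[0,1]$ be the affine parameter on the segments, equal to $0$ on $\K^m$ and to $1$ on $X_m$. The open sets $O_t:=\{\lambda<t\}$, $0<t<1$, form a basis of neighborhoods of $\K^m$, and each of them deformation retracts onto $\K^m$.

\begin{lem}\label{l:pi1}
Let $A\subset O_t$ be compact. A loop in $O_t\setminus A$ which is null-homotopic in $\M\setminus A$ is null-homotopic in $O_t\setminus A$.
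\end{lem}

\begin{proof}
Since $\dim X_m=n-1<N-2$, we may assume that the null-homotopy misses $X_m$. Choose $t'<t$ such that $O_{t'}$ contains $A$ and the loop. Sliding along the segments maps $\{t'\leq\lambda<1\}$ into $\{t'\leq\lambda<t\}$ and fixes $\{\lambda\leq t'\}$. Compose the null-homotopy with this map.
\end{proof}

Now let $0\leq k\leq N$ and let $U$ be an open set containing $\K^{k-1}$. A \emph{system of $k$-handles adapted to $U$} consists of pairwise disjoint smoothly embedded copies $H_\sigma$ of $D^k_3\times D^{N-k}_3$, one for each $k$-cell $\sigma$, whose coordinates $(y,z)$ satisfy:
\begin{itemize}
\item[(H1)] $H_\sigma\cap\K^k=\{z=0\}\subset\sigma$, and $\sigma\setminus U\subset\{|y|<1,\ z=0\}$;
\item[(H2)] $\{|y|\geq1\}\subset U$;
\item[(H3)] along $\{z=0\}$ the vectors $\partial_{z_i}$ are normal to $\sigma$, mutually orthogonal, and of one constant length.
\end{itemize}
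Such systems exist. The set $\sigma\setminus U$ is compact, so we may identify $\sigma$ with $\R^k$ in such a way that it lies in the open unit ball. We then take a thin normal tube over $D^k_3$, using an orthonormal frame of the normal bundle. To the system we associate
\begin{equation}\label{e:G}
G:=\Big(U\cup\bigcup_\sigma H_\sigma\Big)\setminus\bigcup_\sigma\{(y,z)\in H_\sigma:|z|\geq1\}.
\end{equation}
This set is open by (H2), and it contains $\K^k$ by (H1).

\subsection{Maps}

We use two kinds of maps supported in the interiors of the handles.

Given an open ball $B\subset\{|y|<1\}\subset\R^k$, take an isotopy of $D^k_3$, supported in the interior, whose final map $h$ sends $B$ onto $\{|y|<1\}$. Cutting off the time parameter as a function of $z$ gives an element of $\Diff$ which is supported in $H_\sigma$, preserves $z$, and equals $(h(y),z)$ for $|z|\leq1$. We call it the \emph{expansion of $B$}.

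\begin{lem}\label{l:compress}
Let $A\subset\M$ be compact with $\Haus^{m+1}(A)=0$. For every open $V\supset\K^m$ there is $\Phi\in\Diff$ with $\Phi(A)\subset V$.
\end{lem}

\begin{proof}
We show by descending induction on $k=N,\dots,m$ that $A$ can be moved into any neighborhood of $\K^k$. For $k=N$ there is nothing to prove. Assume the claim for some $k>m$ and let $U\supset\K^{k-1}$ be open. Choose $k$-handles adapted to $U$ and move $A$ into the set $G$ of \eqref{e:G}. The set $y(A\cap H_\sigma)\subset\R^k$ is compact and Lebesgue null, so it misses a ball in $\{|y|<1\}$. After expanding one such ball in each handle, we have $A\cap H_\sigma\subset\{|y|\geq1\}\subset U$. The part of $A$ outside the handles already lies in $U$.
\end{proof}

Let $\mathcal D$ be the set of smooth maps $\M\to\M$ that are $C^1$ limits of elements of $\Diff$. It is closed under composition. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,2]$, $\spt\chi\subset[0,3)$ and $-2\leq\chi'\leq0$. For a system of $k$-handles and $0<\delta\leq1$, define the \emph{contraction}
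\[
c_\delta(y,z):=\big(y,\,[1-\chi(|y|)\chi(|z|/\delta)]\,z\big)
\]
on each handle, and extend it by the identity. If the product of the two cutoffs is multiplied by $a\in[0,1)$, the radial derivative in $z$ is at least $1-a$, and we get a path of diffeomorphisms starting at the identity. Hence $c_\delta\in\mathcal D$. The map $c_\delta$ fixes $\K^k$ pointwise, and it equals $(y,0)$ where $|y|\leq2$ and $|z|\leq2\delta$.

The $y$-derivative of its second component is $O(\delta)$, and the $z$-derivative is symmetric with eigenvalues in $[0,7]$. Only points with $|z|\leq3\delta$ are moved. By (H3) it follows that $\Lip(c_\delta)\leq8$ for all small $\delta$.

\begin{lem}\label{l:squash}
For every $r>0$ there are $\rho\in\mathcal D$ and an open set $U\supset\K^{m-1}$ such that:
\begin{enumerate}
\item $\Lip(\rho)\leq8^m$, and $\rho$ moves points by at most $r$;
\item $\rho$ is the identity outside $B_r(\K^{m-1})$;
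\item $d\rho$ has rank less than $m$ on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\rho_{-1}=\mathrm{id}$ and $U_{-1}=\emptyset$. Let $0\leq k\leq m-1$ and suppose that $d\rho_{k-1}$ has rank less than $m$ on an open set $U_{k-1}\supset\K^{k-1}$. Take $k$-handles adapted to $U_{k-1}$. Choose $\delta$ so small that $c_\delta$ is $8$-Lipschitz, moves points by at most $r/m$, and is the identity outside $B_r(\K^{m-1})$. Put
\[
\rho_k:=\rho_{k-1}\circ c_\delta,\qquad
U_k:=c_\delta^{-1}(U_{k-1})\cup\bigcup_\sigma\{(y,z)\in H_\sigma:|y|<2,\ |z|<2\delta\}.
\]
Then $U_k\supset\K^k$, because $c_\delta$ fixes $\K^k$. At each point of $U_k$ one of the two factors of $d\rho_k$ has rank less than $m$. Take $\rho=\rho_{m-1}$ and $U=U_{m-1}$.
\end{proof}

\section{Estimates from geometric measure theory}\label{s:GMT}

From now on $p:\wh\M\to\M$ is a connected Riemannian covering, possibly infinite. The $m$-cells of a triangulation are given orientations, which we transfer to their lifts and to the coordinates $y$ of their handles. Only the case $p=\mathrm{id}$ is needed for Theorem \ref{t:main}.

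The first proposition is a version for coverings of the first part of \cite[Proposition 4.1]{ABCD}.

\begin{pro}\label{p:cellular}
Let $\wh T$ be an integral $m$-cycle in $\wh\M$ and let $\varepsilon>0$. There are a Nash triangulation $\K$ of $\M$ and a cycle $\wh P=\sum b_{\wh F}\cur{\wh F}$, a finite integral combination of lifts of $m$-cells, with $\Mass(\wh P)\leq\Mass(\wh T)+\varepsilon$ and $\dd(\wh P,\wh T)<\varepsilon$.
\end{pro}

The second reduces our problem to counting intersection points. If $\Sigma$ meets a disc $\{y=a\}$ of an $m$-handle transversally, the \emph{sign} of an intersection point is that of the Jacobian of $y|_\Sigma$.

\begin{pro}\label{p:count}
Let $\K$ be a Nash triangulation, $P=\sum_Fb_F\cur F$ an integral cycle made of its $m$-cells, $k_F\geq0$ integers, and $\varepsilon>0$. There is a system of $m$-handles $H_F$, with associated set $G$, having the following property.

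Let $\Sigma$ be a singular submanifold with $\ol\Sigma\subset G$. Suppose that for each $F$ some disc $\{y=a_F\}\subset H_F$, with $|a_F|<1$, misses $\Sing\Sigma$ and meets $\Sigma$ transversally in $k_F$ points whose signs add up to $b_F$. Then there is $\Phi\in\Diff$ with
\[
\Haus^m(\Phi(\Sigma))<\sum_Fk_F\Haus^m(F)+\varepsilon,\qquad \dd(\cur{\Phi(\Sigma)},P)<\varepsilon.
\]
\end{pro}

\begin{remark}
The handles are chosen before $\Sigma$, and no bound on the volume of $\Sigma$ is assumed. The topological moves of Section \ref{s:proof} therefore need no estimates.
\end{remark}

\subsection{Proof of Proposition \ref{p:cellular}}

Embed a relatively compact neighborhood of $\spt\wh T$ isometrically in a Euclidean space. Given $\eta>0$, let $V$ be a bounded Euclidean neighborhood of $\spt\wh T$ so small that the nearest point projection $\varpi$ to $\wh\M$ is smooth near $\ol V$, with $\|d\varpi\|\leq1+\eta$. By (C2) there is a polyhedral cycle $Q$ in $V$ with
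\[
\Mass(Q)\leq\Mass(\wh T)+\eta,\qquad \dd(\varpi_\sharp Q,\wh T)\leq(1+\eta)^{m+1}\eta.
\]
Approximate $p\circ\varpi:\ol V\to\M\subset\R^L$ in $C^1$ by a polynomial map and compose with the projection in (N1). This gives a smooth map $g:V\to\M$, as $C^1$-close to $p\circ\varpi$ as we wish, which is semialgebraic on $\spt Q$. Lifting the short geodesic homotopy from $p\circ\varpi$ to $g$, we get a lift $\wh g$ of $g$ which is $C^1$-close to $\varpi$. For small $\eta$ and a close enough approximation, $\wh P:=\wh g_\sharp Q$ satisfies both estimates, by the area formula and (C1).

The set $g(\spt Q)$ is compact and semialgebraic, of dimension at most $m$. By (N2) it lies in the $m$-skeleton of a Nash triangulation $\K$. Thus $\wh P$ is an integral cycle with compact support in $p^{-1}(\K^m)$. By the constancy theorem \cite[4.1.31]{Federer} it has constant integer multiplicity on each lifted $m$-cell. It has no mass on the $\Haus^m$-null set $p^{-1}(\K^{m-1})$, so it has the stated form. \qed

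\subsection{Proof of Proposition \ref{p:count}}

We write $J$ for the tangential $m$-dimensional Jacobian. Let $\rho$ and $U$ be given by Lemma \ref{l:squash}. As $r\to0$ we have $\int_FJ\rho\,d\Haus^m\to\Haus^m(F)$ by dominated convergence, and $\dd(\rho_\sharp P,P)\to0$ by (C1). Fix $r$ so that
\begin{equation}\label{e:rho}
\sum_Fk_F\int_FJ\rho\,d\Haus^m<\sum_Fk_F\Haus^m(F)+\varepsilon,\qquad\dd(\rho_\sharp P,P)<\varepsilon,
\end{equation}
and take any system of $m$-handles adapted to $U$.

Let $\Sigma$ be as in the statement. The set $\ol\Sigma\cap H_F$ is compact and lies in $\{|z|<1\}$. By transversality, its part over a small ball about $a_F$ consists of $k_F$ disjoint smooth graphs. Expand this ball in each handle. Afterwards we still have $\ol\Sigma\subset G$, and $\ol\Sigma\cap H_F\cap\{|y|<1\}$ consists of $k_F$ graphs over $\{|y|<1\}$, with signs adding up to $b_F$.

Consider $\theta:=\rho\circ c_1\in\mathcal D$. The contraction $c_1$ maps each graph diffeomorphically onto $F':=\{|y|<1,\ z=0\}\subset F$. Every other point of $\Sigma$ either lies outside the handles, hence in $U$, or has $|y|\geq1$. In both cases $c_1$ maps it into $U$, so $J\theta$ vanishes there. Also $J\rho=0$ on $F\setminus F'\subset U$. Consequently
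\[
\int_\Sigma J\theta\,d\Haus^m=\sum_Fk_F\int_FJ\rho\,d\Haus^m,\qquad
\theta_\sharp\cur\Sigma=\sum_Fb_F\,\rho_\sharp\cur{F'}=\rho_\sharp P.
\]
Let $\Phi_j\in\Diff$ converge to $\theta$ in $C^1$. Since $\Sigma$ has finite volume, $\Haus^m(\Phi_j(\Sigma))=\int_\Sigma J\Phi_j\,d\Haus^m$ tends to $\int_\Sigma J\theta\,d\Haus^m$. By (C1), $\dd(\cur{\Phi_j(\Sigma)},\rho_\sharp P)\to0$. For large $j$ the conclusion follows from \eqref{e:rho}. \qed

\section{Proof of the main theorem}\label{s:proof}

\subsection{The isotopy}

A \emph{lift} of a singular submanifold $\Sigma$ is a set $\wh\Sigma=\iota(\Sigma)$, where $\iota:\ol\Sigma\to\wh\M$ is continuous and $p\circ\iota$ is the inclusion.

\begin{pro}\label{p:isotopy}
Let $\Sigma$ be a connected singular submanifold with simple complement, and let $\wh\Sigma$ be a lift such that $\pi_1(\wh\Sigma)\to\pi_1(\wh\M)$ is onto. For every integral cycle $\wh T$ homologous to $\cur{\wh\Sigma}$ in $\wh\M$ and every $\varepsilon>0$, there is $\Phi\in\Diff$ with
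\[
\Haus^m(\Phi(\Sigma))\leq\Mass(\wh T)+\varepsilon,\qquad\dd(\cur{\Phi(\Sigma)},p_\sharp\wh T)<\varepsilon.
\]
\end{pro}

\begin{proof}
An ambient isotopy of $\M$ lifts to $\wh\M$, carries $\wh\Sigma$ along, and preserves all the hypotheses. We keep the names $\Sigma$ and $\wh\Sigma$ after each isotopy.

\medskip
\noindent\textbf{Step 1. Choice of neighborhoods.}
Take $\K$ and $\wh P=\sum b_{\wh F}\cur{\wh F}$ from Proposition \ref{p:cellular}, with error $\varepsilon/2$. Summing over the lifts $\wh F$ of $F$, put
\[
b_F:=\sum b_{\wh F},\qquad k_F:=\sum|b_{\wh F}|.
\]
Then $P:=p_\sharp\wh P=\sum_Fb_F\cur F$ and $\sum_Fk_F\Haus^m(F)=\Mass(\wh P)$. Let $H_F$ and $G$ be given by Proposition \ref{p:count} for these data, with error $\varepsilon/2$. Since $\dd(P,p_\sharp\wh T)\leq\dd(\wh P,\wh T)$, it suffices to isotope $\Sigma$ until it satisfies the hypotheses of that proposition.

We choose three sets $O''\subset O'\subset O$ of the form $O_t$, in the following order.
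\begin{itemize}
\item Choose $O\subset G$, and then $r\in(0,1)$ with $H_F\cap\{|z|\leq r\}\subset O$ for all $F$.
\item Choose $O'\subset O$ with $O'\cap H_F\subset\{|z|<r\}$ for all $F$.
\item In each $(m+1)$-cell $\sigma\cong\R^{m+1}$ choose a closed round ball $B_\sigma$ whose interior contains the compact set $\sigma\setminus O'$.
\item Choose $O''\subset O'$ with closure disjoint from all the $B_\sigma$.
\end{itemize}
Let $\eta_\sigma\subset\sigma$ be a radial segment running outward from $\partial B_\sigma$ to a point of $O''$. It lies in $O'$. By Lemma \ref{l:compress} we may assume that $\ol\Sigma\subset O''$.

\medskip
\noindent\textbf{Step 2. Algebraic intersection numbers.}
The set $p^{-1}(O')$ deformation retracts onto the $m$-skeleton $p^{-1}(\K^m)$ of $\wh\M$. Hence $\HH_{m+1}(\wh\M,p^{-1}(O'))$ is generated by the lifted $(m+1)$-cells, or equivalently by the lifts of the balls $B_\sigma$. The cycle $\wh P-\cur{\wh\Sigma}$ lies in $p^{-1}(O')$ and bounds in $\wh\M$. Therefore
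\begin{equation}\label{e:homologous}
\wh P\ \text{ is homologous in $p^{-1}(O')$ to }\ \cur{\wh\Sigma}+\sum_{i=1}^l\partial\cur{\wh B_i},
\end{equation}
where each $\wh B_i$ is a suitably oriented lift of some $B_{\sigma_i}$, repetitions being allowed.

The cells $\sigma_i$ have trivial normal bundles of rank $n-1\geq1$. Translate the sets $B_{\sigma_i}\cup\eta_{\sigma_i}$ slightly in a normal direction, by different amounts for different $i$, and let the lifts $\wh B_i$ follow. We obtain pairwise disjoint sets $B_i\cup\eta_i$ such that $B_i$ misses $\ol{O''}$, $\partial B_i\cup\eta_i\subset O'$, the arc $\eta_i$ ends in $O''$, and \eqref{e:homologous} still holds.

The set $p^{-1}(O'')$ is connected, since it deformation retracts onto the $m$-skeleton of $\wh\M$. So the lift of $\eta_i$ starting on $\partial\wh B_i$ can be continued inside $p^{-1}(O'')$ to a point of $\wh\Sigma$. The projections of these paths lie in $O'$ and meet $\bigcup_jB_j$ only at their initial points. By general position we make them disjoint embedded arcs that meet $\ol\Sigma$ only at their final points, normally. Now apply Lemma \ref{l:finger} to each arc and ball.

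The new $\ol\Sigma$ lies in $O'$, and its lift is the old $\wh\Sigma$ joined by tubes to the spheres $\partial\wh B_i$. By \eqref{e:homologous}, the new $\cur{\wh\Sigma}$ is homologous to $\wh P$ in $p^{-1}(O')$.

By Sard's theorem, and since $\Haus^m(\Sing\Sigma)=0$, we can choose $a_F$ with $|a_F|<1$ such that $D_F:=\{y=a_F\}\subset H_F$ misses $\Sing\Sigma$ and is transverse to $\Sigma$. Each lift $\wh F$ determines a lift of the handle and a lift $D_{\wh F}$ of $D_F$. We claim:
\begin{itemize}
\item[($*$)] $\ol\Sigma\subset O$. Each $\ol\Sigma\cap D_F$ is a finite set of transverse points of $\Sigma$, lying in $\{|z|<r\}$. The signs of the points of $\wh\Sigma\cap D_{\wh F}$ add up to $b_{\wh F}$.
\end{itemize}
Only the last assertion needs proof. Let $\varphi$ be a bump function of integral one supported very close to $a_F$. The form $\varphi(y)\,dy_1\wedge\dots\wedge dy_m$ on the lifted handle extends by zero to a smooth closed form on $p^{-1}(G)$, because $G\cap H_F=\{|z|<1\}$. Its integral over $\wh P$ is $b_{\wh F}$, and its integral over $\wh\Sigma$ is the sum of the signs. The two cycles are homologous in $p^{-1}(G)$, so these numbers agree.

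\medskip
\noindent\textbf{Step 3. Geometric intersection numbers.}
Assume ($*$), and suppose that some $\wh\Sigma\cap D_{\wh F}$ contains two points of opposite signs. Let $q_0,q_1$ be their projections. Since $n\geq2$, they are joined by an embedded arc $\alpha\subset D_F\cap\{|z|<r\}\subset O$ containing no other point of $\ol\Sigma$.

As $\wh\Sigma$ is connected and carries $\pi_1(\wh\M)$, the lift of $\alpha$ to $D_{\wh F}$ is homotopic, with fixed ends, to a path in $\wh\Sigma$. Project this path to $\Sigma$. Since $m\geq3$, we can perturb it to an embedded arc $\beta\subset\Sigma$ meeting $\bigcup_{F'}D_{F'}$ only at $q_0$ and $q_1$. The loop $\alpha\cup\beta$ lies in $O$ and is null-homotopic in $\M$.

Choose a field of directions transverse to $D_F$ along $\alpha$ and one transverse to $\Sigma$ along $\beta$, each pointing along the other arc at the corners. They span a thin embedded collar of $\alpha\cup\beta$ in $O$, which meets $\ol\Sigma\cup\bigcup_{F'}D_{F'}$ only in $\alpha\cup\beta$. Its free boundary is a loop $\ell\subset O\setminus\ol\Sigma$ which is null-homotopic in $\M$.

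We can arrange that $\ell$ is null-homotopic in $\M\setminus\ol\Sigma$. For $n\geq3$ this holds by general position. For $n=2$, the class of $\ell$ lies in the kernel of $\pi_1(\M\setminus\Sigma)\to\pi_1(\M)$. This normal subgroup is generated by one meridian, hence by any meridian. Adding a full turn to the field along $\beta$ multiplies the class of $\ell$ by a meridian, so a suitable number of turns makes the class trivial.

By Lemma \ref{l:pi1}, $\ell$ bounds a disc in $O\setminus\ol\Sigma$. Glue this disc to the collar and perturb it away from $\alpha\cup\beta$. Since $2+2<N$ and $2+n<N$, we get an embedded disc $W\subset O$ whose interior misses $\ol\Sigma$ and all the $D_{F'}$. Lemma \ref{l:whitney} removes $q_0$ and $q_1$ by an isotopy supported in $O$, away from $\Sing\Sigma$, from the other discs, and from the other intersection points. Property ($*$) is preserved.

After finitely many such moves, the points of each $\wh\Sigma\cap D_{\wh F}$ have the same sign, and so there are $|b_{\wh F}|$ of them. Since $p$ maps $\wh\Sigma$ bijectively onto $\Sigma$, the set $\Sigma\cap D_F$ has $k_F$ points, with signs adding up to $b_F$. Also $\ol\Sigma\subset O\subset G$. These are the hypotheses of Proposition \ref{p:count}.
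\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{t:criterion}]
Apply Proposition \ref{p:isotopy} with $p=\mathrm{id}$. Its hypotheses on $\Sigma$ do not involve the metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Clearly $\Mass_{\rm iso}\geq\Mass_{\rm map}$. If $f$ is homotopic to the inclusion, lifting the homotopy gives a lift $\wh f$ such that $\wh f_\sharp\cur\Sigma$ is homologous to $\cur{\wh\Sigma}$ and has mass at most $\mathrm{Area}(f)$. Thus $\Mass_{\rm map}\geq\Mass_{\rm cur}$. Proposition \ref{p:isotopy} gives $\Mass_{\rm cur}\geq\Mass_{\rm iso}$.
\end{proof}

\subsection{The representative}

It remains to find a representative to which the criterion applies.

\begin{lem}\label{l:tubes}
Let $\Sigma_0$ be a nonempty singular submanifold with finitely many components, closed if $n=2$. By attaching finitely many tubes we can obtain a connected $\Sigma$ with simple complement such that $\pi_1(\Sigma)\to\pi_1(\M)$ is onto. The tubes can be chosen to miss any given compact $\Haus^{m-1}$-null set.
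\end{lem}

\begin{proof}
All arcs below are taken in general position, which gives the last assertion. After joining the components by tubes we may assume that $\Sigma_0$ is connected. Let $Q\subset\M$ be a small ball meeting $\ol{\Sigma_0}$ in a standard $m$-disc. If $n\geq3$, attach tubes along arcs with ends in this disc which represent generators of $\pi_1(\M)$.

For $n=2$ we use a device familiar from knotted surfaces, cf.\ \cite{HK}. Take a base point and a meridian $\mu$ in $Q\setminus\Sigma_0$, and let $g_1,\dots,g_l$ generate $\Pi:=\pi_1(\M\setminus\Sigma_0)$. Attach tubes along disjoint arcs that start on $Q\cap\Sigma_0$, follow the loops $g_i$, and return to $Q\cap\Sigma_0$. Call the result $\Sigma$, and let $C$ be the union of $\Sigma_0$ and the bands.

The bands are thickenings of arcs, which have codimension at least $4$, so $\pi_1(\M\setminus C)=\Pi$. The map $\pi_1(\M\setminus C)\to\pi_1(\M\setminus\Sigma)$ is onto, because a loop crossing the interior of a band can be slid along the band and off its end. Thus the $g_i$ generate $\pi_1(\M\setminus\Sigma)$.

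Let $E$ be the boundary of a tubular neighborhood of $\Sigma$. The image of $\pi_1(E)$ in $\pi_1(\M\setminus\Sigma)$ contains $\mu$. A loop running along the $i$-th tube shows that it also contains $\mu^ag_i\mu^b$ for some integers $a,b$. Hence the image is the whole group. The fiber of an oriented circle bundle is central in its fundamental group, so $\mu$ is central in $\pi_1(\M\setminus\Sigma)$. The kernel of $\pi_1(\M\setminus\Sigma)\to\pi_1(\M)$ is the normal closure of $\mu$, and is therefore generated by $\mu$. Finally, $\pi_1(E)\to\pi_1(\M)$ is onto and factors through $\pi_1(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prescribed}]
If $\Sigma_0$ is empty, replace it by a small sphere. Then apply Lemma \ref{l:tubes} and the first part of Theorem \ref{t:criterion}.
\end{proof}

\begin{lem}\label{l:s}
Assertions (3) and (4) of Theorem \ref{t:main} hold, and $s(\tau)=-1$ if $n=2$. Moreover, for some smooth triangulation $\K$, the class $\tau$ is represented by a singular submanifold with finitely many components which is a relatively closed subset of $\M\setminus\K^{s(\tau)}$.
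\end{lem}

\begin{proof}
Write $s=s(\tau)$ and let $u$ be the Thom class. The map $\Th\to\mathbf K(\Z,n)$ representing $u$ is an $(n+4)$-equivalence, and a homotopy equivalence for $n=2$; see \cite{Thom} and \cite[Lemma 5.2]{ABCD}. So $x$ is realizable in dimension $n+4$, and in every dimension if $n=2$. By \cite[Th\'eor\`eme II.1]{Thom}, $x$ is realizable in dimension $N$ exactly when $\tau$ has a smooth representative. This proves (3).

Suppose that $s\geq0$ and that a cycle in $\tau$ is a smooth submanifold of multiplicity one outside a compact set $Z$ with $\Haus^s(Z)=0$. This submanifold is dual to $x|_{\M\setminus Z}$, so the Thom construction gives a map $\M\setminus Z\to\Th$ pulling $u$ back to $x|_{\M\setminus Z}$. By general position, the inclusion of the $(N-s)$-skeleton is homotopic to a map into $\M\setminus Z$. Hence $x$ is realizable in dimension $N-s$, contrary to the minimality of $s$. This proves (4).

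For the last assertion we perform the Thom construction semialgebraically, so that the volume is automatically finite. Take a smooth triangulation, replace it by a $C^1$-close secant approximation in $\R^L$, and project back to $\M$. By \cite[Theorems 8.8 and 9.6]{Munkres} the result is a smooth triangulation $\K$, and by (N1) it is semialgebraic. Let $\Omega:=\M\setminus\K^s$ and let $\kappa:\Omega\to X_s$ be the retraction of Section \ref{s:handles}. Since $\dim X_s=N-s-1$, there is $f:X_s\to\Th$ with $(f\circ\kappa)^*u=x|_\Omega$.

The image of $f$ lies in the Thom space over a finite Grassmannian. We realize that space as the compact semialgebraic set
\[
\Theta:=\{(1-|v|^2)(\xi,v)\}\subset\Lambda_n\R^k\times\R^k,
\]
where $\xi$ ranges over the unit simple $n$-vectors and $v$ over the vectors with $|v|\leq1$ in the plane of $\xi$. The set $\Theta\setminus\{0\}$ is a Nash manifold containing the zero section $\Theta_0=\{(\xi,0)\}$. For small $\delta$, the set
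\[
Y:=\{q+w: q\in\Theta_0,\ w\perp T_q\Theta,\ |w|<\delta\}
\]
is a relatively closed cooriented Nash submanifold of codimension $n$ in $B_\delta(\Theta)$. It meets $\Theta$ transversally, exactly in $\Theta_0$. Its dual class $u'\in\HH^n(B_\delta(\Theta),\Z)$ therefore restricts to $u$ on $\Theta$.

Approximate $f$ uniformly by a polynomial map $f_1$, and $f_1\circ\kappa$ by a Nash map, using (N3). Then add a small generic constant vector. This gives a Nash map $g:\Omega\to B_\delta(\Theta)$, transverse to $Y$, with $|g-f\circ\kappa|<\delta$. The linear homotopy from $f\circ\kappa$ to $g$ stays in $B_\delta(\Theta)$, so $g^*u'=x|_\Omega$.

Thus $\Sigma_0:=g^{-1}(Y)$ is a relatively closed oriented submanifold of $\Omega$, dual to $x|_\Omega$. Being semialgebraic, it has finite volume and finitely many components. As $s\leq m-2$, it is a singular submanifold. The class of $\cur{\Sigma_0}$ and $\tau$ have the same image in $\HH_m(\M,\K^s)\cong\HH^n(\Omega)$. They are equal because $\HH_m(\K^s)=0$.
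\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\K$ and $\Sigma_0$ from Lemma \ref{l:s}, which also gives (3) and (4). If $\Sigma_0$ is empty, replace it by a small sphere. Note that $\Sigma_0$ is closed when $n=2$. Apply Lemma \ref{l:tubes} with tubes missing $\K^{s(\tau)}$. The resulting $\Sigma$ represents $\tau$, and it is universal by the first part of Theorem \ref{t:criterion}.
\end{proof}

\section{Optimality of the results}\label{s:optimal}

We first show that $s(\tau)$ can lie strictly between $-1$ and $m-5$. The example is Thom's, with the prime $5$ in place of $3$.

\begin{example}\label{ex:lens}
Let $\M$ be the product of two copies of the lens space $S^{11}/\Z_5$. Let $v_i$ generate $\HH^1(\,\cdot\,,\Z_5)$ of the $i$-th factor and put $u_i=\beta_5v_i$, where $\beta_5$ is the Bockstein. Let $x\in\HH^{11}(\M,\Z)$ be the integral Bockstein of $v_1v_2u_2^4$, so that $m=n=11$. Its reduction modulo $5$ is $\bar x=u_1v_2u_2^4-v_1u_2^5$, and $\beta_5\mathcal P^1\bar x=u_1^5u_2^5\neq0$. The same operation kills the Thom class, since $\HH^9(\mathbf{BSO}(11),\Z_5)=0$. So $x$ is not realizable in dimension $20$.

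On the other hand, for $n\geq9$ the only obstruction to realizability in dimension $n+8$ is the class $St^5_3x$ \cite[Th\'eor\`eme II.17]{Thom}. It vanishes here because $x$ reduces to zero modulo $3$. Hence $x$ is realizable in dimension $19$ and $s(\tau)=2$, whereas $m-5=6$.
\end{example}

The next lemma holds in all dimensions.

\begin{lem}\label{l:slice}
Let $\Gamma'$ and $\Sigma_j$ be closed oriented $m$-dimensional submanifolds with $\cur{\Sigma_j}\to\cur{\Gamma'}$ and $\limsup\Haus^m(\Sigma_j)\leq\Haus^m(\Gamma')$. Then $\Haus^m(\Sigma_j\setminus B_r(\Gamma'))\to0$ for every $r>0$.

Moreover, let $\Gamma$ be a component of $\Gamma'$ and $\varpi$ the projection of a small tubular neighborhood onto $\Gamma$. There are compact smooth domains $A_j\subset\Sigma_j$ in this neighborhood with
\[
\Haus^{m-1}(\partial A_j)\to0,\qquad\int_{A_j}\varpi^*\mathrm{vol}_\Gamma\to\Haus^m(\Gamma).
\]
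\end{lem}

\begin{proof}
The first claim follows from the lower semicontinuity of mass on $B_r(\Gamma')$. Fix a small $r$. By the coarea formula and Sard's theorem there are $r_j\in(r,2r)$ such that $A_j:=\Sigma_j\cap\ol{B_{r_j}(\Gamma)}$ is a smooth domain with $\Haus^{m-1}(\partial A_j)\to0$. For the last limit, test the convergence against $\varpi^*\mathrm{vol}_\Gamma$ multiplied by a cutoff equal to one on $B_{2r}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{t:criterion}]
Let $\Sigma$ be closed, connected and universal, and let $p:\wh\M\to\M$ be the covering associated with the image of $\pi_1(\Sigma)$. By Lemma \ref{l:tubes}, $\Sigma$ is homologous to a closed connected $\Gamma$ which carries $\pi_1(\M)$. Then $\wh\Gamma:=p^{-1}(\Gamma)$ is connected. By universality, Lemma \ref{l:slice} applies to $\Gamma'=\Gamma$ and suitable $\Sigma_j=\Phi_j(\Sigma)$.

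Each $\Sigma_j$ lifts to $\wh\M$, and so does $\varpi$. Projecting the lift of $A_j$ to $\wh\Gamma$ gives a current $w_j\cur{\wh\Gamma}$, where $w_j$ is an integer-valued $BV$ function with compact support and
\[
|Dw_j|(\wh\Gamma)\to0,\qquad\int_{\wh\Gamma}w_j\to\Haus^m(\Gamma).
\]
Cover $\Gamma$ by finitely many small open balls. On each lifted ball $B$ the Poincar\'e inequality gives an integer $c_B$ with $\int_B|w_j-c_B|\leq C|Dw_j|(B)$, where $C$ is independent of $B$ and $j$. Nonempty intersections of two lifted balls have volume bounded below. For large $j$ all the $c_B$ therefore equal one integer $c_j$, and summing over the balls gives $\int_{\wh\Gamma}|w_j-c_j|\to0$.

It follows that $c_j\neq0$ for large $j$, that $p$ has a finite number $d$ of sheets, and that $c_jd\to1$. Hence $d=1$.
\end{proof}

We now drop the dimensional restrictions in Assumption \ref{a:1}. In the cases below $s(\tau)=-1$, so Theorem \ref{t:main} would require a closed universal submanifold.

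\begin{thm}\label{t:range}
Let $m,n\geq1$ and let $\Sigma\subset\M$ be a closed oriented $m$-dimensional submanifold, not necessarily connected. If $m\leq2$, or if $n=1$ and $\Sigma$ is null-homologous, then $\Sigma$ is not universal.
\end{thm}

\begin{proof}
Let $m\leq2$. In a ball disjoint from $\Sigma$ choose $\Gamma$ to be a circle if $m=1$, and a closed connected oriented surface of genus larger than the total genus of $\Sigma$ if $m=2$. If $\Sigma$ were universal, Lemma \ref{l:slice} would apply to $\Gamma'=\Sigma\cup\Gamma$ and some $\Sigma_j=\Phi_j(\Sigma)$.

If $m=1$, then $\Gamma'$ has more components than $\Sigma_j$. For small $r$ and large $j$, some component of $\Sigma_j$ meets the $r$-neighborhoods of two components of $\Gamma'$. Its length outside $B_r(\Gamma')$ is then bounded below, a contradiction.

If $m=2$, the curves $\varpi(\partial A_j)$ have total length tending to zero, so they bound discs in $\Gamma$ of total area tending to zero. Capping off $A_j$, we get for large $j$ a map of degree one from a closed oriented surface to $\Gamma$. The total genus of this surface is at most that of $\Sigma$. This is impossible, since a map of nonzero degree is injective on $\HH^1(\Gamma,\mathbb Q)$.

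Finally let $n=1$ and write $\cur\Sigma=\partial(w\cur\M)$, with $w$ integer-valued and locally constant off $\Sigma$. Put $k=\max w-\min w$ and $T=(k+1)\partial\cur B$ for a small ball $B$. By the constancy theorem, any $S$ with $\partial S=\cur{\Phi(\Sigma)}-T$ has multiplicity $w\circ\Phi^{-1}-(k+1)\mathbf 1_B+c$ for some integer $c$. This function cannot vanish both at a point of $B$ and at a point outside $B$. So $\Mass(S)\geq\min\{\Haus^N(B),\Haus^N(\M\setminus B)\}$ for every $\Phi$.
\end{proof}

Lastly, the condition on the complement cannot be dropped from Theorems \ref{t:criterion} and \ref{t:gap}. The construction imitates Kervaire's realization of knot groups by surgery \cite{Kervaire}.

\begin{thm}[A Lavrentiev gap in codimension two]\label{t:knot}
For every $m\geq3$ there are a closed simply connected manifold $\M^{m+2}$ and a null-homologous embedded $m$-sphere $\Sigma\subset\M$ such that, for every metric,
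\[
\Mass_{\rm iso}>0=\Mass_{\rm cur}.
\]
\end{thm}

\begin{proof}
Let $Y$ be the bundle over $S^1$ with fiber the torus $\mathbb T^2$ and monodromy $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $c\subset Y$ be the zero section. Remove from $Y\times S^{m-1}$ an open tubular neighborhood of $c\times\{\mathrm{pt}\}$. The remaining manifold $E$ has boundary $S^1\times S^m$. Put
\[
\M:=E\cup(D^2_1\times S^m),\qquad\Sigma:=\{0\}\times S^m.
\]
Then $\pi_1(\M)=\Z^2/(A-I)\Z^2=0$. The hypersurface $(\mathbb T^2\times S^{m-1})\cap E$ has boundary $\{\mathrm{pt}\}\times S^m$, so $\Sigma$ is null-homologous and $\Mass_{\rm cur}=0$.

Let $a\in\HH_2(\M,\Z)$ be the class of a fiber $\mathbb T^2\times\{\mathrm{pt}'\}\subset E$. We claim that no map $S^2\to\M\setminus\Sigma$ represents $a$. The complement $\M\setminus\Sigma$ deformation retracts onto $E$, and $\HH_2(E)\to\HH_2(\M)$ is injective because $\HH_3(\M,\M\setminus\Sigma)\cong\HH_1(\Sigma)=0$. Such a sphere would thus be homologous to the fiber in $E$, and also after projection to $Y$. But $Y$ is aspherical, while the fiber is nonzero in $\HH_2(Y)$ since it meets $c$ once. This proves the claim.

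By the Hurewicz theorem and general position, $a$ is represented by an embedded $2$-sphere in $\M$. The bundle $T\M$ is trivial over the fiber, so $w_2(\M)$ vanishes on $a$. The normal bundle of the sphere has rank $m\geq3$ and is therefore trivial. We obtain an embedded copy of $S^2\times D^m_1$ in which every $S^2\times\{z\}$ represents $a$.

For $\Phi\in\Diff$, the claim shows that $\Phi(\Sigma)$ meets each of these spheres. So a fixed Lipschitz projection maps $\Phi(\Sigma)\cap(S^2\times D^m_1)$ onto $D^m_1$. This bounds $\Haus^m(\Phi(\Sigma))$ below by a positive constant independent of $\Phi$.
\end{proof}

\appendix
\section{List of symbols}

\begin{tabular}{ll}
$s(\tau)$ & least dimension of a singular set for the class $\tau$;\\
$\Diff$, $\mathcal D$ & diffeomorphisms isotopic to the identity, and their smooth $C^1$ limits;\\
$\dd(R,R')$ & infimum of the masses of integral fillings of $R-R'$;\\
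$\K^j$, $X_j$ & $j$-skeleton of $\K$, and the complementary dual complex;\\
$O_t$ & open regular neighborhoods of $\K^m$;\\
$H_\sigma$, $G$ & handles, and the neighborhood \eqref{e:G};\\
$p:\wh\M\to\M$ & a connected Riemannian covering.
\end{tabular}

\end{document}
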